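# Sparse bounds for Bochner–Riesz means on the closed trapezoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltran, Roos and Seeger asked whether the Riesz means of index $\lambda$ satisfy sparse bounds on the whole closed trapezoid of admissible exponents. They proved this for the single value $\lambda=\frac{d-1}{2d+2}$. We show that for $0<\lambda<\frac{d-1}2$ it follows from the non-endpoint Bochner–Riesz conjecture, and that partial results on that conjecture give partial ranges of $\lambda$. In particular, the problem is completely solved in the plane. For $\lambda=\frac{d-1}2$ the answer is negative at exactly one point. We also show that their range of exponents for weak type inequalities with weights in $A_1\cap RH_\sigma$ is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open convex set containing $0$, with smooth boundary of nonvanishing Gaussian curvature. Let $\rho$ be its Minkowski functional, fix $a>0$, and put $\mathcal R^\lambda=(1-\rho(D)^a)_+^\lambda$.

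A family of cubes is *sparse* if its members $Q$ contain pairwise disjoint subsets of measure at least $|Q|/2$. Put $\langle f\rangle_{Q,p}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. For $1\le p,q<\infty$ we write $T\in \mathrm{Sp}(p,q)$ if
$$|\langle Tf,g\rangle|\lesssim\sup_{\mathfrak S\text{ sparse}}\sum_{Q\in\mathfrak S}|Q|\langle f\rangle_{Q,p}\langle g\rangle_{Q,q},\qquad f,g\in C_c^\infty .$$
Set
$$\lambda(p)=\frac dp-\frac{d+1}2,\qquad r(p)=\frac{d-1}{d+1}\,p',\qquad p_*=\frac{2(d+1)}{d+3},$$
so that $r(p_*)=2$. For $0<\lambda\le\frac{d-1}2$ let $p_\lambda=\frac{2d}{d+1+2\lambda}$ and $q_\lambda=r(p_\lambda)'$. Consider the closed trapezoid
$$\Delta(\lambda)=\Big\{(x,y):\ x,y\le \frac1{p_\lambda},\quad 1\le x+y\le1+\frac{2\lambda}{d-1}\Big\}.$$
Its *top edge* joins $P_2=(1/p_\lambda,1/q_\lambda)$ to $P_3=(1/q_\lambda,1/p_\lambda)$. By Hölder's inequality, sparse bounds on the top edge imply all the others.

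For $p_*\le p_\circ\le\frac{2d}{d+1}$ we use the following non-endpoint hypothesis, which does not depend on $a$.

> $\mathrm{BR}(p_\circ)$: $\ \mathcal R^\nu$ maps $L^{p_\circ}$ to $L^{r(p_\circ)}$ for every $\nu>\lambda(r(p_\circ))$.

For $p_\circ=p_*$ it follows from the Stein–Tomas theorem. For $p_\circ=\frac{2d}{d+1}$ it is the Bochner–Riesz conjecture. By Bernstein's inequality, it is implied by the hypothesis of [BRS, Theorem 1.3].

### Previous results

In the region $1/p+1/q\ge1$, the condition $(1/p,1/q)\in\Delta(\lambda)$ is necessary for $\mathcal R^\lambda\in\mathrm{Sp}(p,q)$; see [BBL] and [BRS, §1.2]. Interior points were treated in [BBL, LMR]. For $\lambda=\frac{d-1}2$, the $(1,q)$ bounds with $q>1$ are due to [CCDO]. Kesler and Lacey [KL] obtained the $(p_\lambda,q)$ bounds in the plane for $q>4$.

The best results are those of Beltran, Roos and Seeger [BRS]:

* Under their hypothesis, and for $\lambda>\lambda(p_\circ)$, sparse bounds hold on $\Delta(\lambda)$ **with the closed top edge removed**.
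* They hold on the top edge for the one index $\lambda=\frac{d-1}{2d+2}$. All other indices are posed as an open problem in [BRS, §8].
* Consequently $\mathcal R^{\lambda(p)}:L^p(w)\to L^{p,\infty}(w)$ for $w\in A_1\cap RH_\sigma$ if $p<p_\circ$ and
$$p<p(\sigma):=1+\tfrac{d-1}{d+1}\big(1-\tfrac1\sigma\big).$$
This gives their Theorem 1.1 on $A_1$ weights. They ask whether $p(\sigma)$ is sharp.

Later work [GWX, O] enlarges the range in which the hypothesis is known. To my knowledge, no point of the top edge was known for any other $\lambda$, in any dimension.

### New results

**Theorem 1.** *Assume $\mathrm{BR}(p_\circ)$, and let $\lambda(p_\circ)<\lambda<\frac{d-1}2$. Then $\mathcal R^\lambda\in\mathrm{Sp}(p,q)$ for every $(1/p,1/q)$ in the closed trapezoid $\Delta(\lambda)$.*

**Corollary 2.** *Sparse bounds hold on all of $\Delta(\lambda)$ in the following cases:*

1. *$d=2$, any $\Omega$, and $0<\lambda<\frac12$;*
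2. *$d\ge3$, any $\Omega$, and $\frac{d-1}{2(3d+1)}<\lambda<\frac{d-1}2$;*
3. *$d=3$, $\Omega$ the unit ball, and $0<\lambda<1$.*

Case 2 uses [GWX], and case 3 uses the recent preprint [O]. Nothing else depends on those papers. The remaining cases are conditional, and necessarily so: the conclusion of Theorem 1 for all $0<\lambda<\frac{d-1}2$ implies the Bochner–Riesz conjecture, so the two statements are equivalent.

**Theorem 3.** *$\mathcal R^{(d-1)/2}\notin\mathrm{Sp}(1,1)$. Hence, by [CCDO, BRS], $\mathcal R^{(d-1)/2}\in\mathrm{Sp}(p,q)$ if and only if $(p,q)\ne(1,1)$.*

**Theorem 4.** *Let $1<p<\frac{2d}{d+1}$ and $1<\sigma<\infty$.*

*(a) If $p>p(\sigma)$, there is $w\in A_1\cap RH_\sigma$ such that $\mathcal R^{\lambda(p)}$ does not map $L^p(w)$ to $L^{p,\infty}(w)$.*

*(b) If $\mathrm{BR}(p_\circ)$ holds, $p<p_\circ$ and $p\le p(\sigma)$, then*
$$\|\mathcal R^{\lambda(p)}\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim[w^\sigma]_{A_\infty}^{1+1/p}\big([w]_{A_1}[w]_{RH_\sigma}\big)^{1/p}.$$

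In (b), only the explicit bound at $p=p(\sigma)$ is new. Mere boundedness there follows from [BRS] and the self-improvement of reverse Hölder classes.

### Method

The main step is Proposition 5.1, a multiscale estimate on the critical line $r=r(p)$. We first adapt Tao's $\varepsilon$-removal argument [T98, T99] so that it is uniform under parabolic rescaling. An off-diagonal version for a fixed surface, off the critical line, is in [BRS2]. We then reach the critical line by a bilinear argument in the spirit of [TVV], using a lossless form of the broad–narrow decomposition of [BG].

A selection of cubes with bounded overlap handles the case $r>2$. An interpolation of stopping-time forms then gives the rest of the top edge.

## 2. Model operators

The supremum of the sparse forms is comparable to
$$\Lambda_{p,q}(f,g)=\int\sup_{Q\ni x}\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}\,dx;$$
see [CDO]. Hence $\mathrm{Sp}(p,q)$ is a vector space, and it is invariant under modulations and linear changes of variables. It contains all convolutions with kernel $O((1+|x|)^{-d-\varepsilon})$. We call such operators *negligible*.

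We write $n=d-1$, $x=(x',x_d)$ and $U=(-10,10)^n$. The symbol $m(D')$ denotes a multiplier in $x'$, and $\mathcal M$ is the Hardy–Littlewood maximal operator. Put $v_*=p_*'$ and fix $v_1$ with $\frac{2(d+2)}d<v_1<v_*$.

### Phases

Take any point of $\partial\Omega$. An affine change of the frequency variables, including a parabolic dilation, moves it to $0$ and makes $\partial\Omega$ contain the graph over $2U$ of
$$\psi_0(\xi)=|\xi|^2/2+e(\xi),\qquad e\in C_c^\infty(\mathbb R^n),\quad e(\xi)=O(|\xi|^3).$$
Here $\Omega$ lies above the graph, and any prescribed $C^k$ norm of $e$ is as small as we like. Let $\Psi$ be the family of phases
$$\psi_{\xi_0,\theta}(\xi)=\theta^{-2}\big(\psi_0(\xi_0+\theta\xi)-\psi_0(\xi_0)-\theta\xi\cdot\nabla\psi_0(\xi_0)\big),\qquad \xi_0\in[-1,1]^n,\ 0<\theta\le1 .$$
It contains $\psi_0$ and is bounded in every $C^k(2U)$. Its members are uniformly close to $|\xi|^2/2$ on $2U$ in the prescribed norm. For $\psi\in\Psi$ put
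$$\mathcal Eh(x)=(2\pi)^{-n}\int e^{i(x'\cdot\xi+x_d\psi(\xi))}h(\xi)\,d\xi .$$
We use three known facts about functions supported in $U$. All hold uniformly in $\psi\in\Psi$.

* **(E1)** Stationary phase [St]: $|\mathcal Eb(x)|\lesssim(1+|x|)^{-n/2}$, and $|\mathcal Eb(x)|\lesssim_M(1+|x|)^{-M}$ if $|x|\ge C_0|x_d|$. Here $C_0=C_0(d)>1$, and the constants are controlled by a $C^k$ norm of $b$.
* **(E2)** The Stein–Tomas theorem [St]: $\|\mathcal Eh\|_v\lesssim\|h\|_2$ for $v_*\le v\le\infty$.
* **(E3)** Tao's bilinear theorem for elliptic phases [T03, Theorem 1.1 and §9]: $\|\mathcal Eh_1\,\mathcal Eh_2\|_{v_1/2}\lesssim\|h_1\|_2\|h_2\|_2$ if the supports are at distance at least $1/2$.

### Operators

Let $P_R=P_R[\psi,b,\kappa]$ be convolution with $R^{-1}\kappa(x_d/R)\,\mathcal Eb(x)$. Writing frequencies as $(\xi,\psi(\xi)+\tau)$, its multiplier is $b(\xi)\widehat\kappa(R\tau)$. Its adjoint is $P_R[\psi,\bar b,\overline{\kappa(-\,\cdot)}]$.

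Given $\xi_0$ and $\theta$, put
$$Lx=\big(\theta(x'+x_d\nabla\psi_0(\xi_0)),\,\theta^2x_d\big),\qquad Vg(x)=e^{ix\cdot(\xi_0,\psi_0(\xi_0))}g(Lx).$$
Then $\det L=\theta^{d+1}$ and $\|L^{-1}\|\lesssim\theta^{-2}$. Testing on exponentials gives
$$P_R\big[\psi_0,b(\tfrac{\cdot-\xi_0}\theta),\kappa\big]\,V=V\,P_{\theta^2R}[\psi_{\xi_0,\theta},b,\kappa].\tag{2.1}$$

Call $(b,\kappa)$ *admissible* if $b\in C_c^\infty((-7,7)^n)$, $\kappa\in C_c^\infty(\{0<|t|<1/C_0\})$ and $\int\kappa=0$. For such a pair put
$$E_\ell=2^{-\ell n/2}P_{2^\ell}[\psi,b,\kappa],\qquad Eg=(E_\ell g)_{\ell\ge0}.$$
By (E1),
$$\text{the kernel of }E_\ell\text{ is }O(2^{-\ell d})\text{ everywhere, and }O(|x|^{-M})\text{ for }|x|\ge2^\ell.\tag{2.2}$$
Let $\mathcal A_\ell$ be convolution with the kernel of $2^{\ell d}E_\ell$ restricted to $|x|\le 2^\ell$. This kernel is $O(1)$, and the discarded part is $O(2^{-\ell}(1+|x|)^{-d-1})$.

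**Lemma 2.1.** *Up to a negligible operator, $\mathcal R^\lambda$ is a finite sum of operators which, in suitable coordinates as above, have the form*
$$T=\sum_{\ell\ge1}T_\ell,\qquad T_\ell=c_\ell\,2^{-\ell d/p_\lambda}\mathcal A_\ell,\qquad|c_\ell|\le1,\tag{2.3}$$
*with $\psi=\psi_0$ and $\operatorname{supp}b\subset(-1,1)^n$.*

*Proof.* The part of the multiplier away from $\partial\Omega$ is negligible [BRS, §3]. By a partition of unity, it remains to treat multipliers $B(\xi,\tau)\tau_+^\lambda$ with $B\in C_c^\infty((-1,1)^n\times\mathbb R)$. The kernel is $\mathcal E(B_{x_d})(x)$, where
$$B_t(\xi)=\frac1{2\pi}\int B(\xi,\tau)\tau_+^\lambda e^{it\tau}d\tau=\sum_{j=0}^{d-1}k_{\lambda+j}(t)\,b_j(\xi)+O(|t|^{-d-1}),\qquad |t|\ge1 .$$
In this standard expansion $b_j=\partial_\tau^jB(\cdot,0)/j!$ and
$$k_\nu(t)=\tfrac{\Gamma(\nu+1)}{2\pi}\,e^{i\frac\pi2(\nu+1)\operatorname{sgn}t}\,|t|^{-1-\nu}.$$

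For $\nu>0$ there is an admissible $\kappa$ with $k_\nu(t)=\sum_{\ell\ge1}2^{-\ell(1+\nu)}\kappa(2^{-\ell}t)$ for $|t|\ge1$. To construct it, let $\eta$ generate a dyadic partition of unity and take
$$\kappa=\eta k_\nu+\chi-2^{-1-\nu}\chi(\cdot/2),$$
with $\eta$ and $\chi$ supported in a small punctured neighbourhood of $0$. The $\chi$ terms telescope. They contribute $(1-2^{-\nu})\int\chi$ to $\int\kappa$, so we can arrange $\int\kappa=0$.

Let $\kappa_j$ correspond to $\nu=\lambda+j$. Our operator differs from $\sum_j\sum_{\ell\ge1}2^{-\ell(\lambda+j)}P_{2^\ell}[\psi_0,b_j,\kappa_j]$ by a kernel $\mathcal E(\tilde B_{x_d})(x)$. Here $\tilde B_t$ is bounded in $C_c^\infty$ and $\|\tilde B_t\|_\infty\lesssim(1+|t|)^{-d-1}$, so the difference is negligible by (E1). Finally $2^{-\ell\lambda}P_{2^\ell}=2^{-\ell d/p_\lambda}2^{\ell d}E_\ell$, and the discarded tails sum to a negligible operator. ∎

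Let $\mathcal D$ be the set of dyadic cubes $Q$ with side $2^{\ell(Q)}\ge1$. For $\mathfrak Q\subset\mathcal D$ put $\mu(\mathfrak Q)=\sum_{Q\in\mathfrak Q}|Q|$. For a sequence of functions $G=(G_\ell)_{\ell\ge0}$ define
$$\|G\|_{[u,v]}=\Big(\sum_{Q\in\mathcal D}|Q|\,\|G_{\ell(Q)}\|_{L^v(Q)}^u\Big)^{1/u}.$$
Products of sequences are taken termwise. **All constants in §§3–4 are uniform in $\psi\in\Psi$.**

## 3. $L^2$ estimates

We use a factorization from [T96], as in [BRS, §7]. Choose a nonzero even real $\zeta_0\in C_c^\infty(\{|t|<1/C_0\})$ with $\widehat{\zeta_0}\ge0$, and put $\vartheta(t)=e^{-|t|}\zeta_0(t)$. Then $\widehat\vartheta(\tau)\approx(1+\tau^2)^{-1}$.

For fixed $s\ge0$, define $g_j$ by $\widehat{g_j}=\widehat\kappa(2^{j+s}\tau)\,\widehat\vartheta(2^j\tau)^{-1}\widehat g$. Since $\int\kappa=0$, we have $|\widehat\kappa(y)|(1+y^2)\lesssim\min(|y|,|y|^{-1})$. Hence, uniformly in $s$,
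$$P_{2^{j+s}}[\psi,b,\kappa]\,g=P_{2^j}[\psi,b,\vartheta]\,g_j,\qquad\sum_j\|g_j\|_2^2\lesssim\|g\|_2^2 .\tag{3.1}$$

**Lemma 3.1.** *Let $E$ and $\tilde E$ correspond to admissible pairs $(b,\kappa)$ and $(\tilde b,\kappa)$.*

*(a) $\|(E_{j+s}g)_{j\ge0}\|_{[2,v]}\lesssim2^{-sn/2}\|g\|_2$ for $s\ge0$ and $v_*\le v\le\infty$.*

*(b) If $\operatorname{dist}(\operatorname{supp}b,\operatorname{supp}\tilde b)\ge1/2$, then $\big\||Eg\,\tilde E\tilde g|^{1/2}\big\|_{[2,v_1]}\lesssim(\|g\|_2\|\tilde g\|_2)^{1/2}$.*

*(c) $\|Eg\|_{[u,\infty]}\lesssim\|g\|_u$ for $2\le u<\infty$.*

*Proof.* With $h_\tau(\xi)=\widehat f(\xi,\psi(\xi)+\tau)$ we have
$$P_R[\psi,b,\vartheta]f(x)=\frac1{2\pi}\int\widehat\vartheta(R\tau)e^{ix_d\tau}\mathcal E(bh_\tau)(x)\,d\tau,\qquad\int\widehat\vartheta(R\tau)\|h_\tau\|_2\,d\tau\lesssim R^{-1/2}\|f\|_2 .$$
By (E2), $R^{-n/2}P_R[\psi,b,\vartheta]$ maps $L^2$ to $L^v$ with norm $O(R^{-d/2})$. By (E3), the corresponding bilinear operator maps $L^2\times L^2$ to $L^{v_1/2}$ with norm $O(R^{-d})$.

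Let $Q$ have side $R=2^j$, and put $m_Q=\|(1+\operatorname{dist}(\cdot,Q)/R)^{-d}g_j\|_2$. Then $\sum_Qm_Q^2\lesssim\|g\|_2^2$ by (3.1). Apply the preceding bounds to $g_j1_{3Q}$. By (E1), the rest of $g_j$ contributes $O(R^{-M}m_Q)$ pointwise on $Q$. Therefore
$$\|E_{j+s}g\|_{L^v(Q)}\lesssim2^{-sn/2}|Q|^{-1/2}m_Q,\qquad\|E_jg\,\tilde E_j\tilde g\|_{L^{v_1/2}(Q)}\lesssim|Q|^{-1}m_Q\tilde m_Q ,$$
where $s=0$ in the second bound. Summing over $Q$ gives (a) and (b).

By (2.2), the $E_\ell$ are uniformly bounded on $L^\infty$. Interpolating with (a) gives (c). ∎

## 4. Uniform $\varepsilon$-removal

In §§4–5 we assume $\mathrm{BR}(p_\circ)$ with $p_\circ>p_*$. Put $u_0=r(p_\circ)'$ and $v_0=p_\circ'$. Then
$$2<u_0\le v_0,\qquad\frac n{u_0}+\frac{d+1}{v_0}=n,\qquad\lambda(r(p_\circ))=\frac n2-\frac d{u_0}>-1.\tag{4.1}$$
Call a set *thin* if every half-open axis-parallel unit cube contains at most $2^d$ of its points.

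**Lemma 4.1.** *Let $b\in C_c^\infty(U)$, $\kappa\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\varepsilon>0$. For all $\psi\in\Psi$, all $R\ge1$ and all thin $Y$,*
$$\|P_R[\psi,b,\kappa]g\|_{\ell^{v_0}(Y)}\lesssim R^{\frac n2-\frac d{u_0}+\varepsilon}\|g\|_{u_0}.$$

*Proof.* Let $\|\cdot\|$ denote the $L^{u_0}\to L^{v_0}$ norm, and let $\nu=\frac n2-\frac d{u_0}+\varepsilon$. Take $b_*\in C_c^\infty(2U)$ equal to $1$ on $[-11,11]^n$, and a cutoff $\zeta$ with small support, equal to $1$ near $0$.

For $\psi=\psi_0$, the multiplier $b_*(\xi)\zeta(\tau)\tau_+^\nu$ is a $C_c^\infty$ multiple of that of $\mathcal R^\nu$. By the hypothesis and duality, it has finite norm. Its kernel is $k(x_d)\mathcal Eb_*(x)$, where $k-k_\nu$ and its derivatives decay rapidly at infinity.

For large $R$, the function $R^{-1}\kappa(t/R)/k(t)$ has Fourier transform of $L^1$ norm $O(R^\nu\|\kappa\|_{C^2})$. Multiplying the kernel by this function is a superposition of modulations, so
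$$\|P_R[\psi_0,b_*,\kappa]\|\lesssim R^\nu\|\kappa\|_{C^2}.$$
For bounded $R$ this follows from Young's inequality. Now compose with $b((D'-\xi_0)/\theta)$ and use (2.1) and (4.1):
$$\|P_R[\psi_{\xi_0,\theta},b,\kappa]\|\lesssim\theta^{(d+1)(\frac1{v_0}-\frac1{u_0})}(R\theta^{-2})^\nu\|\widehat b\|_1\|\kappa\|_{C^2}=\theta^{-2\varepsilon}R^\nu\|\widehat b\|_1\|\kappa\|_{C^2}.$$
This is $O(R^{\nu+2\varepsilon})$ if $\theta\ge1/R$.

If $\theta<1/R$, Taylor's formula shows that $\phi=R(\psi_{\xi_0,\theta}-\psi_{\xi_0,1/R})$ is bounded in every $C^k(2U)$. Expanding $e^{ix_d\phi/R}$ gives
$$P_R[\psi_{\xi_0,\theta},b,\kappa]=\sum_{j\ge0}\frac{i^j}{j!}P_R[\psi_{\xi_0,1/R},\,\phi^jb,\,t^j\kappa].$$
Since $\|\widehat{\phi^jb}\|_1\|t^j\kappa\|_{C^2}\lesssim C^j$, the bound $O(R^{\nu+2\varepsilon})$ holds in this case too.

Each derivative $\partial^\alpha P_R$ is a bounded linear combination of operators of the same form. Sobolev's inequality on unit cubes therefore gives the $\ell^{v_0}(Y)$ bound, after renaming $\varepsilon$. ∎

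Fix an even nonnegative $\varphi\in C_c^\infty(\mathbb R^n)$, supported in the unit ball, with integral $1$. Put $\varphi_W=W^n\varphi(W\cdot)$. The next lemma is a form of the implication from Bochner–Riesz to restriction [T99].

**Lemma 4.2.** *Let $W\ge1$, let $h$ be supported in $[-8,8]^n$, and let $Y\subset\{|x_d|\le W^2\}$ be thin. Then $\|\mathcal E(\varphi_W*h)\|_{\ell^{v_0}(Y)}\lesssim_\varepsilon W^\varepsilon\|h\|_{u_0}$.*

*Proof.* Let $R=W^2$. Choose $\zeta\in C_c^\infty((3,4))$ with integral $1$, $\kappa\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $[-5,-2]$, and $b\in C_c^\infty(U)$ equal to $1$ on $[-9,9]^n$. Put $g=\zeta(x_d/R)\,\mathcal E(\varphi_W*h)$. Then
$$P_Rg=(\kappa*\zeta)(x_d/R)\,\mathcal E(\varphi_W*h),$$
which equals $\mathcal E(\varphi_W*h)$ on $Y$. By Lemma 4.1, it suffices to show that $\|g\|_u\lesssim R^{d/u-n/2}\|h\|_u$ for $2\le u\le\infty$.

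For $u=2$ this is Plancherel's theorem in $x'$. For $x_d\approx R$, integration by parts gives
$$|\mathcal E(\varphi_W(\cdot-\xi))(x)|\lesssim(1+|x'+x_d\nabla\psi(\xi)|/W)^{-d}.$$
The integral of the right side in $\xi$ is $O(W^{-n})=O(R^{-n/2})$. This proves the case $u=\infty$, and interpolation gives the rest. ∎

**Proposition 4.3.** *For admissible $(b,\kappa)$ and $v>v_0$, we have $\|Eg\|_{[u_0,v]}\lesssim\|g\|_{u_0}$.*

*Proof.* Write $u=u_0$ and $G_\ell=E_\ell g$. We claim that for every $\delta>0$ and all thin sets $Y_Q\subset Q$ with $\#Y_Q\le N$,
$$\Big(\sum_Q|Q|\,\|G_{\ell(Q)}\|^u_{\ell^{v_0}(Y_Q)}\Big)^{1/u}\lesssim_\delta N^\delta\|g\|_u.\tag{4.2}$$

To see that this suffices, choose in each unit dyadic subcube of $Q$ a point where $|G_{\ell(Q)}|$ is at least half its supremum over that subcube. Let $Y_{Q,N}$ consist of the $N$ chosen points with the largest values, or all of them if there are fewer. Then
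$$\|G_{\ell(Q)}\|_{L^v(Q)}\lesssim\sum_{N=1,2,4,\dots}N^{1/v-1/v_0}\|G_{\ell(Q)}\|_{\ell^{v_0}(Y_{Q,N})},$$
and we can sum if $\delta<1/v_0-1/v$. In proving (4.2) we may assume that $N$ is large.

*Step 1: clustering, following [T99].* Fix an integer $m\ge1$ and a large constant $C_1=C_1(d)\ge2(d+2)$. Put $H_0=N$ and $H_{i+1}=H_i+H_i^{C_1}$, so that $H_m\le N^{C(m)}$.

For $y\in Y_Q$, let $i(y)\in\{0,\dots,m-1\}$ be the least $i$ with $\#(Y_Q\cap B(y,H_{i+1}))\le N^{(i+1)/m}$. If $i(y)=i$, then $\#(Y_Q\cap B(y,H_i))\ge N^{i/m}$.

Take a maximal $H_i$-separated subset of $\{y:i(y)=i\}$. The balls of radius $H_i$ about its points have bounded overlap. So each of its points has $O(N^{1/m})$ others within distance $H_i^{C_1}$. Greedy colouring splits it into $O(N^{1/m})$ sets that are $H_i^{C_1}$-separated.

At the cost of a factor $O(mN^{1/m})$, we may therefore assume that for one fixed $H=H_i$ with $i<m$,
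$$Y_Q\subset\bigcup_{z\in Z_Q}B(z,H),\qquad Z_Q\subset Q\text{ is }H^{C_1}\text{-separated},\qquad\#Z_Q\le N\le H.$$
It now suffices to bound the left side of (4.2) by $C_\varepsilon H_m^\varepsilon\|g\|_u$. Indeed, we can then choose $m$ large and afterwards $\varepsilon$ small.

*Step 2: small cubes.* If $Q$ has side $R$, Lemma 4.1 and (2.2) give
$$\|G_{\ell(Q)}\|_{\ell^{v_0}(Y_Q)}\lesssim R^\varepsilon\langle g\rangle_{3Q,u}+\inf_Q\mathcal Mg .$$
So the cubes with $R\le H_m$ contribute $O(H_m^\varepsilon\|g\|_u)$.

From now on all cubes have side $R=2^\ell>H_m$. Put $W=H^{d+2}$, so that $R\ge H^{C_1}\ge W^2$. For $z\in Z_Q$ define
$$h_{Q,z}(\xi)=[\varphi_W(D'-\xi)G_\ell](z)=R^{-n/2}P_R[\psi,b_\xi,\kappa]g(z),\qquad b_\xi=b\,\varphi_W(\cdot-\xi).$$
This function is supported in $[-8,8]^n$.

*Step 3: orthogonality.* We show that
$$\Big(\sum_Q|Q|\sum_{z\in Z_Q}\|h_{Q,z}\|_u^u\Big)^{1/u}\lesssim\|g\|_u.\tag{4.3}$$
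By the Riesz–Thorin theorem, it is enough to treat the exponents $\infty$ and $2$.

Let $|t|\le R$. Translate and rescale $b_\xi e^{it\psi}$ to the unit ball, and remove the affine part of the phase. The result is $W^nF$, where the derivatives of $F$ of order $k$ are $O((R/W^2)^k)$. The inequality $\|\widehat F\|_1\lesssim\|F\|_2^{1/2}\big(\sum_{|\alpha|\le n}\|\partial^\alpha F\|_2\big)^{1/2}$ gives
$$\|\mathcal Eb_\xi(\cdot,t)\|_{L^1(\mathbb R^n)}\lesssim W^n(R/W^2)^{n/2}=R^{n/2}.$$
Hence $|h_{Q,z}(\xi)|\lesssim\|g\|_\infty$.

For the exponent $2$, fix $\ell$ and $\xi$, and use (3.1) with $s=0$. We can write $h_{Q,z}(\xi)=\langle g_{\ell,\xi},k_z\rangle$. Here $g_{\ell,\xi}=1_{B(\xi,1/W)}(D')g_\ell$, and $k_z$ represents the functional $f\mapsto R^{-n/2}P_R[\psi,b_\xi,\vartheta]f(z)$. By (E1), with $C=C(d)$,
$$\begin{aligned}|\langle k_z,k_{\tilde z}\rangle|&=R^{-d}\,\big|(\vartheta*\vartheta)\big(\tfrac{z_d-\tilde z_d}R\big)\big|\,\big|\mathcal E(|b_\xi|^2)(z-\tilde z)\big|\\&\lesssim R^{-d}\min\Big\{W^n,\ W^C|z-\tilde z|^{-n/2}\big(1+\tfrac{|z-\tilde z|}R\big)^{-d-1}\Big\}.\end{aligned}$$
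Fix $z$, and sum over all $\tilde z\in Z_{\tilde Q}$ with $\ell(\tilde Q)=\ell$. Only $O(1)$ of these points lie within $H^{C_1}/2$ of $z$. The others contribute $O(R^{-d}NW^CH^{-C_1n/2})$, which is $O(R^{-d})$ if $C_1$ is large. Schur's test gives
$$\sum_{\ell(Q)=\ell}|Q|\sum_{z\in Z_Q}|h_{Q,z}(\xi)|^2\lesssim W^n\|g_{\ell,\xi}\|_2^2 .$$
The integral of the right side in $\xi$ is $c\|g_\ell\|_2^2$. Summing in $\ell$ by (3.1) proves (4.3).

*Step 4: approximation near a cluster.* Let $z\in Z_Q$ and $|y|\le H$, and put $e_y(\xi)=e^{i(y'\cdot\xi+y_d\psi(\xi))}$. The difference $G_\ell(z+y)-[e_y(D')G_\ell](z)$ is the value at $z$ of the convolution of $g$ with
$$R^{-n/2-1}\big[\kappa(\tfrac{x_d+y_d}R)-\kappa(\tfrac{x_d}R)\big]\mathcal Eb(x+y)=O\Big(\tfrac HR\,R^{-d}\big(1+\tfrac{|x|}R\big)^{-d-1}\Big).$$
Since $R\ge H^4$, this difference is $O(H^{-1}R^{-1/2}\inf_Q\mathcal Mg)$.

Next,
$$(2\pi)^n\mathcal E(\varphi_W*h_{Q,z})(y)=[(\varphi_W*\varphi_W*e_y)(D')G_\ell](z).$$
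The function $e_y-\varphi_W*\varphi_W*e_y$ has $C^d(U)$ norm $O(H^{d+1}/W)=O(H^{-1})$. After multiplication by a cutoff equal to $1$ on $\operatorname{supp}b$, it therefore has a kernel on $\mathbb R^n$ of size $O(H^{-1}(1+|x'|)^{-d})$. Altogether,
$$|G_\ell(z+y)|\lesssim|\mathcal E(\varphi_W*h_{Q,z})(y)|+H^{-1}\epsilon_Q,$$
where
$$\epsilon_Q=R^{-1/2}\inf_Q\mathcal Mg+\int_{\mathbb R^n}\|G_\ell\|_{L^\infty(Q-(x',0))}\,(1+|x'|)^{-d}\,dx' .$$
Translations are uniformly bounded in the norm $\|\cdot\|_{[u,\infty]}$. So Lemma 3.1(c), Minkowski's inequality and the maximal theorem give $\sum_Q|Q|\epsilon_Q^u\lesssim\|g\|_u^u$.

Finally, Lemma 4.2 and the inequalities $u\le v_0$ and $\#Y_Q\le H$ give
$$\|G_\ell\|_{\ell^{v_0}(Y_Q)}\lesssim W^\varepsilon\Big(\sum_{z\in Z_Q}\|h_{Q,z}\|_u^u\Big)^{1/u}+\epsilon_Q .$$
By (4.3) and $W\le H_m$, this is the required bound. ∎

## 5. The critical line

From now on, $E_\ell$ and $\mathcal A_\ell$ without further specification have phase $\psi_0$ and amplitude $b$ supported in $(-1,1)^n$. This class is closed under adjoints.

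**Proposition 5.1.** *Let $p_*<p<p_\circ$, $u=r(p)'$ and $v=p'$. For every finite $\mathfrak Q\subset\mathcal D$,*
$$\sum_{Q\in\mathfrak Q}|Q|\,\|E_{\ell(Q)}g\|_{L^v(Q)}\lesssim\mu(\mathfrak Q)^{1/r(p)}\|g\|_u .$$

*Proof.* We may assume that $g$ is a simple function. Note that $2<u<v$ and $n/u+(d+1)/v=n$.

*Step 1: bilinear estimates on both sides of the line.* For $\psi\in\Psi$ and two admissible amplitudes with $\frac12$-separated supports, consider the estimate
$$\big\||Ef\,\tilde E\tilde f|^{1/2}\big\|_{[\tilde u,\tilde v]}\lesssim(\|f\|_{\tilde u}\|\tilde f\|_{\tilde u})^{1/2}.\tag{5.1}$$
It holds at $(\tilde u,\tilde v)=(2,v_1)$ and $(2,\infty)$ by Lemma 3.1. It holds at $(u_0,\tilde v)$ for all $\tilde v>v_0$, by Proposition 4.3 and Cauchy–Schwarz.

Inequality (5.1) is a bound for a bilinear map into a weighted space $\ell^{\tilde u/2}(L^{\tilde v/2})$ with exponents at least $1$, so complex interpolation applies. The point $(1/u,1/v)$ lies on the open segment from $(1/2,1/v_*)$ to $(1/u_0,1/v_0)$, and $v_1<v_*$. Hence (5.1) holds in a neighbourhood of $(u,v)$.

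Fix $2<u_-<u<u_+<v_-<v<v_+$ such that all four pairs $(u_\pm,v_\pm)$ lie in this neighbourhood. Below, $(\tilde u,\tilde v)$ is any of these pairs.

*Step 2: a lossless decomposition.* Let $\mathcal T_k$ be the set of dyadic cubes of side $2^{-k}$ in $[-1,1)^n$. For cubes in $\mathcal T_k$, write $\omega\sim\tilde\omega$ if $\tilde\omega=\omega+2^{-k}\mathbf m$ with $\mathbf m\in\mathbb Z^n$ and $2\le|\mathbf m|_\infty\le5$. Put $G_{\ell,B}=1_B(D')E_\ell g$ and
$$S_{k,\ell}\,g=\begin{cases}\max_{\omega\sim\tilde\omega\in\mathcal T_k}|G_{\ell,\omega}G_{\ell,\tilde\omega}|^{1/2},&\ell\ge2k+2,\\ \max_{\omega\in\mathcal T_k}|G_{\ell,\omega}|,&\ell\in\{2k,2k+1\},\\0,&\ell<2k.\end{cases}$$
An empty maximum is $0$. We claim that, uniformly in $\ell$,
$$|E_\ell g|\lesssim\sum_{k\ge0}S_{k,\ell}\,g.\tag{5.2}$$

Fix a point $x$. Call $B$ a *$k$-block* if it is a union of cubes of $\mathcal T_k$ contained in $3\omega$ for some $\omega\in\mathcal T_k$. Split such a block into its at most $6^n$ cubes of $\mathcal T_{k+1}$, and let $\omega^*$ maximize $|G_{\ell,\omega}(x)|$ among them. Then $B\cap3\omega^*$ is a $(k+1)$-block, and each remaining cube satisfies $\omega\sim\omega^*$. So at $x$,
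$$|G_{\ell,B}|\le|G_{\ell,B\cap3\omega^*}|+6^n\max_{\omega\sim\tilde\omega\in\mathcal T_{k+1}}|G_{\ell,\omega}G_{\ell,\tilde\omega}|^{1/2}.$$
The first term has coefficient $1$. Iterating from the $0$-block $[-1,1)^n$ to level $\lfloor\ell/2\rfloor$ therefore proves (5.2).

*Step 3: rescaling.* Let $S_kg=(S_{k,\ell}\,g)_{\ell\ge0}$ and $\theta=2^{-k}$. We show that
$$\|S_kg\|_{[\tilde u,\tilde v]}\lesssim\theta^{\,n(\frac1u-\frac1{\tilde u})+(d+1)(\frac1v-\frac1{\tilde v})}\|g\|_{\tilde u}.\tag{5.3}$$

Put $g_\omega=(b1_\omega)(D')g$. Then
$$\sum_{\omega\in\mathcal T_k}\|g_\omega\|_{\tilde u}^{\tilde u}\lesssim\|g\|_{\tilde u}^{\tilde u}.\tag{5.4}$$
For smooth cutoffs adapted to the cubes, this follows by interpolation between $L^2$ and $L^\infty$. The sharp cutoffs are then inserted using their uniform boundedness on $L^{\tilde u}$.

Fix $\beta\in C_c^\infty((-\frac14,\frac54)^n)$ equal to $1$ on $[0,1]^n$. For $\omega=\xi_0+\theta[0,1)^n$, identity (2.1) gives
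$$|G_{\ell,\omega}|=\theta^n\,\big|E_{\ell-2k}[\psi_{\xi_0,\theta},\beta,\kappa]\,V^{-1}g_\omega\big|\circ L .$$
The same formula holds for $\tilde\omega=\omega+\theta\mathbf m$, with the same phase, $V$ and $L$, and with amplitude $\beta(\cdot-\mathbf m)$. If $\omega\sim\tilde\omega$, the two amplitudes are admissible and $\frac12$-separated.

The preimage under $L$ of a cube of side $\theta^22^\ell$ meets $O(1)$ dyadic cubes of side $2^\ell$. Since $\tilde u\le\tilde v$, it follows that for any sequence $F$,
$$\|(F_{\ell-2k}\circ L)_{\ell\ge2k}\|_{[\tilde u,\tilde v]}\lesssim\theta^{-2d/\tilde u-(d+1)/\tilde v}\|F\|_{[\tilde u,\tilde v]}.$$
Also $\|V^{-1}g_\omega\|_{\tilde u}=\theta^{(d+1)/\tilde u}\|g_\omega\|_{\tilde u}$. So (5.1) gives
$$\big\|(|G_{\ell,\omega}G_{\ell,\tilde\omega}|^{1/2})_{\ell\ge2k}\big\|_{[\tilde u,\tilde v]}\lesssim\theta^{\,n-n/\tilde u-(d+1)/\tilde v}\big(\|g_\omega\|_{\tilde u}\|g_{\tilde\omega}\|_{\tilde u}\big)^{1/2}.$$
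For $\ell\in\{2k,2k+1\}$ the rescaled cubes have bounded size, so Lemma 3.1(c) gives the same bound with $\tilde\omega=\omega$.

The exponent of $\theta$ here equals the one in (5.3). Since $\tilde u\le\tilde v$, the $\tilde u$-th power of the norm of a maximum is at most the sum of the $\tilde u$-th powers of the norms. Thus (5.4) gives (5.3).

*Step 4: summation.* We use the inequality
$$\Big\|\sum_kF_k\Big\|_v\lesssim\Big(\sum_k\max_\pm\big(2^{k(d+1)(\frac1v-\frac1{v_\pm})}\|F_k\|_{v_\pm}\big)^v\Big)^{1/v}.\tag{5.5}$$
It is the $J$-method description of $L^v$ as a real interpolation space between $L^{v_-}$ and $L^{v_+}$ [BL, Chapters 3 and 5].

Normalize $\|g\|_u^u=\mu(\mathfrak Q)$. For $j\in\mathbb Z$, let $g^j$ be the restriction of $g$ to $\{2^{jn}\le|g|^u<2^{(j+1)n}\}$. Then $\|g^j\|_{\tilde u}^{\tilde u}\approx2^{jn(\tilde u/u-1)}\|g^j\|_u^u$. Applying (5.2) to each $g^j$ gives
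$$\|E_{\ell(Q)}g\|_{L^v(Q)}\lesssim\sum_{i\in\mathbb Z}X_i(Q),\qquad X_i(Q)=\Big\|\sum_{k\ge0}S_{k,\ell(Q)}\,g^{k+i}\Big\|_{L^v(Q)}.$$
Use (5.5) on each $Q$, then $\ell^{\tilde u}\subset\ell^v$, and then (5.3):
$$\sum_Q|Q|X_i(Q)^{\tilde u}\lesssim\sum_k2^{-kn(\tilde u/u-1)}\|g^{k+i}\|_{\tilde u}^{\tilde u}\lesssim2^{in(\tilde u/u-1)}\mu(\mathfrak Q).$$
By Hölder's inequality,
$$\sum_{Q\in\mathfrak Q}|Q|X_i(Q)\lesssim2^{in(1/u-1/\tilde u)}\mu(\mathfrak Q).$$
Take $\tilde u=u_-$ for $i>0$ and $\tilde u=u_+$ for $i\le0$. The sum over $i$ is then $O(\mu(\mathfrak Q))$, as required. ∎

## 6. Decay with the separation of scales

**Proposition 6.1.** *Assume $\mathrm{BR}(p_\circ)$, and let $1<p<p_\circ$. There is $\delta>0$ with the following property. For every $s\ge0$, every finite disjoint family $\mathfrak W\subset\mathcal D$, and all $F_Q$ supported in $Q$ with $\|F_Q\|_p\le1$,*
$$\Big\|\sum_{Q\in\mathfrak W}\mathcal A_{\ell(Q)+s}F_Q\Big\|_{r(p)}\lesssim2^{s(d/p-\delta)}\mu(\mathfrak W)^{1/r(p)}.$$

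*Proof.* Let $\mathcal N(p,\mathfrak W)$ be the supremum of the left side over all such $F_Q$. Since $1/r(p)$ is affine in $1/p$, the three lines theorem shows that $\log\mathcal N(p,\mathfrak W)$ is convex in $1/p$.

Replacing $\mathcal A_\ell$ by $2^{\ell d}E_\ell$ changes the sum by $O\big((1+|\cdot|)^{-d-1}*\sum_Q|F_Q|\big)$. This error is $O(1)$ in $L^\infty$ and $O(\mu(\mathfrak W))$ in $L^1$. It is therefore $O(\mu(\mathfrak W)^{1/r})$ in every $L^r$, and we may ignore it.

Let $\hat Q$ be the dyadic ancestor of $Q$ with $\ell(\hat Q)=\ell(Q)+s$.

*The case $p=p_*$.* By duality, Cauchy–Schwarz and Lemma 3.1(a) for the adjoints,
$$\mathcal N(p_*,\mathfrak W)\lesssim2^{s(d-n/2)}\mu(\mathfrak W)^{1/2}=2^{s(d/p_*-\lambda(p_*))}\mu(\mathfrak W)^{1/2}.\tag{6.1}$$
Here $\lambda(p_*)>0$.

*The case $p>p_*$.* Choose $p_1\in(p,p_\circ)$, and put $r_1=r(p_1)>p_1$. For $J\in\mathcal D$ let $N_J=\#\{Q\in\mathfrak W:\hat Q=J\}$. Then
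$$N_J\le2^{sd},\qquad\sum_J|J|N_J=2^{sd}\mu(\mathfrak W),\qquad\Big\|\sum_{\hat Q=J}F_Q\Big\|_{p_1}\le N_J^{1/p_1}\quad\text{if all }\|F_Q\|_{p_1}\le1.$$
For $i\ge0$, the family $\mathfrak Q_i=\{J:2^{-i-1}<2^{-sd}N_J\le2^{-i}\}$ therefore has $\mu(\mathfrak Q_i)\le2^{i+1}\mu(\mathfrak W)$. Applying duality and Proposition 5.1 to each $\mathfrak Q_i$ gives
$$\mathcal N(p_1,\mathfrak W)\lesssim\sum_{i\ge0}2^{(sd-i)/p_1}\big(2^i\mu(\mathfrak W)\big)^{1/r_1}\lesssim2^{sd/p_1}\mu(\mathfrak W)^{1/r_1}.$$
Interpolating with (6.1) proves the claim.

*The case $1<p<p_*$.* For $Q\in\mathfrak W$, let $m(Q)$ be the number of $J\in\mathfrak W$ with $\ell(J)\ge\ell(Q)$ and $3\hat J\cap3\hat Q\ne\emptyset$. Each such $J$ satisfies $Q\subset7\hat J$. By disjointness,
$$\sum_Q|Q|\,m(Q)\le\sum_J|7\hat J|=7^d2^{sd}\mu(\mathfrak W).$$
So $\mathfrak W^0=\{Q:m(Q)\le2\cdot7^d2^{sd}\}$ carries at least half of $\mu(\mathfrak W)$.

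The cubes $3\hat Q$ with $Q\in\mathfrak W^0$ overlap at most $2\cdot7^d2^{sd}$ times. Indeed, among those containing a given point, choose $Q$ smallest; then all of them are counted by $m(Q)$.

Repeating the selection on the remaining cubes gives a partition $\mathfrak W=\bigcup_{i\ge0}\mathfrak W^i$. Each $\mathfrak W^i$ has this overlap property, and $\mu(\mathfrak W^i)\le2^{-i}\mu(\mathfrak W)$.

Since $|\mathcal A_{\ell(Q)+s}F_Q|\lesssim\|F_Q\|_1\,1_{3\hat Q}$ and $r(1)=\infty$, we have $\mathcal N(1,\mathfrak W^i)\lesssim2^{sd}$. Interpolating with (6.1) gives
$$\mathcal N(p,\mathfrak W^i)\lesssim2^{s(d/p-\delta)}\big(2^{-i}\mu(\mathfrak W)\big)^{1/r(p)}.$$
This is summable in $i$ because $r(p)<\infty$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

Let $p=p_\lambda\in(1,p_\circ)$, $r=r(p)$ and $q=r'$. Parametrize the top edge by
$$\frac1{p(t)}=\frac{1-t}p+\frac tq,\qquad\frac1{q(t)}=\frac{1-t}q+\frac tp,\qquad0\le t\le1 .$$
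This notation is used only in the present section. Since $\mathcal R^\lambda$ is self-adjoint, the case $t=1$ follows from $t=0$. By Lemma 2.1, it suffices to prove that $T\in\mathrm{Sp}(p(t),q(t))$ for $0\le t<1$, with $T$ as in (2.3).

Proposition 6.1 says that for finite disjoint $\mathfrak W$,
$$\Big\|\sum_{Q\in\mathfrak W}T_{\ell(Q)+s}(f1_Q)\Big\|_r\lesssim2^{-\delta s}\mu(\mathfrak W)^{1/r}\max_{Q\in\mathfrak W}\langle f\rangle_{Q,p}.\tag{7.1}$$
The same holds for the adjoints $T_\ell^*$.

For $S\in\mathcal D$ put $T^Sf=\sum_{1\le\ell\le\ell(S)}T_\ell(f1_S)$. This function is supported in $3S$, and it vanishes if $S$ is a unit cube.

**Lemma 7.1.** *Let $0\le t<1$. Let $\mathfrak W\subset\mathcal D$ be a partition of $S$ into proper subcubes. Let $\mathfrak T$ be the set of dyadic $J\subset S$ that strictly contain a cube of $\mathfrak W$. Suppose that*
$$\langle f\rangle_{Q,p(t)}\le1\quad(Q\in\mathfrak W),\qquad\langle g\rangle_{3J,q(t)}\le1\quad(J\in\mathfrak T).\tag{7.2}$$
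*Then $\big|\big\langle T^Sf-\sum_{Q\in\mathfrak W}T^Qf,\,g\big\rangle\big|\lesssim|S|$.*

*Proof.* The pairing equals $\sum_{s\ge1}I_s(f,g)$, where
$$I_s(f,g)=\sum_{Q\in\mathfrak W,\ \ell(Q)+s\le\ell(S)}\langle T_{\ell(Q)+s}(f1_Q),g\rangle .$$
Note that $S\in\mathfrak T$. If (7.2) holds with $t=0$, then (7.1) gives
$$|I_s(f,g)|\lesssim2^{-\delta s}|S|^{1/r}\|g\|_{L^q(3S)}\lesssim2^{-\delta s}|S| .$$

Suppose instead that (7.2) holds with $t=1$. Let $O_\ell$ be the union of the cubes $3J$ with $J\in\mathfrak T$ and $\ell(J)=\ell$. Then
$$\emptyset=O_0\subset O_1\subset\dots\subset O_{\ell(S)}=3S .$$
The set $O_{j+1}\setminus O_j$ is a union of dyadic cubes of side $2^j$. Each of them lies in some $3J$ with $J\in\mathfrak T$ and $\ell(J)=j+1$, so the $L^p$ average of $g$ over it is $O(1)$. By (7.1) for the adjoints,
$$\|T_\ell^*(g1_{O_\ell})\|_r\lesssim\sum_{0\le j<\ell}2^{-\delta(\ell-j)}|O_{j+1}\setminus O_j|^{1/r}.$$
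Young's inequality for sequences gives $\sum_{\ell\le\ell(S)}\|T_\ell^*(g1_{O_\ell})\|_r^r\lesssim|S|$.

If $\ell=\ell(Q)+s\le\ell(S)$, then $T_\ell(f1_Q)$ is supported in $O_\ell$. Hölder's inequality therefore gives
$$|I_s(f,g)|\le\sum_{\ell\le\ell(S)}\Big\|\sum_{Q\in\mathfrak W,\ \ell(Q)=\ell-s}f1_Q\Big\|_q\,\|T_\ell^*(g1_{O_\ell})\|_r\lesssim\|f\|_{L^q(S)}|S|^{1/r}\le|S| .$$

For $0<t<1$, extend $1/p(t)$ and $1/q(t)$ affinely to complex arguments. Apply the three lines theorem to
$$z\mapsto I_s\big(|f|^{p(t)/p(z)}\operatorname{sgn}f,\ |g|^{q(t)/q(\bar z)}\operatorname{sgn}g\big).$$
On the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$, the two arguments satisfy (7.2) with $t=0$ and $t=1$ respectively. We obtain $|I_s(f,g)|\lesssim2^{-\delta(1-t)s}|S|$, which is summable in $s$. ∎

*Proof of Theorem 1.* Let $\ell(S)\ge1$. Let $\mathfrak B$ be the family of maximal cubes $Q\in\mathcal D$, $Q\subset S$, such that
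$$\langle f\rangle_{Q,p(t)}>C\langle f\rangle_{S,p(t)}\quad\text{or}\quad\langle g\rangle_{3Q,q(t)}>C\langle g\rangle_{3S,q(t)} .$$
For large $C$, the maximal theorem gives $\mu(\mathfrak B)\le|S|/2$.

Add unit cubes to $\mathfrak B$ to obtain a partition $\mathfrak W$ of $S$. No cube of $\mathfrak T$ satisfies either stopping inequality, and $\mathfrak T$ contains the parent of every cube of $\mathfrak W$. So Lemma 7.1 gives
$$|\langle T^Sf,g\rangle|\le C'|S|\langle f\rangle_{S,p(t)}\langle g\rangle_{3S,q(t)}+\sum_{Q\in\mathfrak B}|\langle T^Qf,g\rangle| .$$
The iteration of this inequality terminates and produces a sparse family. Hence $|\langle T^Sf,g\rangle|\lesssim\Lambda_{p(t),q(t)}(f,g)$, uniformly in $S$.

Finally, split $f$ according to the $2^d$ orthants. The kernel of $T_\ell$ is supported where $|x|\approx2^\ell$. So for each piece, $\langle Tf,g\rangle=\langle T^Sf,g\rangle$ when $S$ is a large dyadic cube containing its support. ∎

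For the remaining proofs we need the phase of the kernel. For $x_d\ne0$ put
$$\xi(x)=(\nabla\psi_0)^{-1}(-x'/x_d),\qquad\Phi(x)=x'\cdot\xi(x)+x_d\psi_0(\xi(x)).$$
Then $\Phi$ is homogeneous of degree $1$, and $\nabla\Phi(x)=(\xi(x),\psi_0(\xi(x)))$. In particular, $\nabla^2\Phi$ is never the zero matrix.

*Proof of Corollary 2.* In the plane, $\mathrm{BR}(4/3)$ is the theorem of Carleson–Sjölin and Hörmander [CS, Hö]. For the ball in $\mathbb R^3$, [O, Theorem 1.1] states that the means of every positive order are bounded on $L^3$. By duality, this is $\mathrm{BR}(3/2)$.

For case 2, let $v=p_\circ'=\frac{2(3d+1)}{3d-3}$ and $u=r(p_\circ)'$. Then $\lambda(p_\circ)=\frac{d-1}{2(3d+1)}$. By [GWX, Theorem 1.3], every positive definite Carleson–Sjölin phase $\phi$, with a smooth compactly supported amplitude $\alpha$, satisfies
$$\Big\|\int e^{iR\phi(x/R,y')}\alpha(x/R,y')h(y')\,dy'\Big\|_{L^v(\mathbb R^d)}\lesssim_\varepsilon R^\varepsilon\|h\|_{L^u(\mathbb R^n)} .$$

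We apply the standard Carleson–Sjölin reduction [St, Chapter IX]. Up to rapidly decreasing terms, the dyadic pieces of a localized kernel of $\mathcal R^\nu$ are $R^{-(d+1)/2-\nu}\alpha_R(x/R)e^{i\Phi(x)}$, with $\alpha_R$ bounded in $C_c^\infty(\{x_d\neq0\})$. For fixed $y_d$, the map $y'\mapsto\nabla_x\Phi(x-y)$ parametrizes the graph of $\psi_0$, so $\Phi(x-y)$ is such a phase.

Integrating in $y_d$ and summing over cubes of side $R$ gives each piece an $L^u\to L^v$ norm $O(R^{n/2-d/u-\nu+\varepsilon})$. Summing over dyadic $R$ and dualizing yields $\mathrm{BR}(p_\circ)$. ∎

## 8. Proofs of Theorems 3 and 4

We work in the coordinates of §2.

*Proof of Theorem 3.* The use of rational independence goes back to Bochner's divergence argument [Bo].

Let $K$ be the kernel of $\mathcal R^{n/2}$. It is bounded and continuous. Choose a Schwartz function $\phi$ such that $K*\phi$ has multiplier $b(\xi)\zeta(\tau)\tau_+^{n/2}$, where $b$ and $\zeta$ are cutoffs equal to $1$ near $0$. For fixed $x$ with $x_d\ne0$, stationary phase gives
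$$t^d(K*\phi)(tx)=\alpha(x)e^{it\Phi(x)}+o(1)\qquad(t\to\infty).$$
Here $|\alpha(x)|\gtrsim|x|^{-d}$ on a cone $|x'|\le c|x_d|$.

Fix a large $N$. For $i,j\in\{1,\dots,N\}^d$, choose $x_i$ within $\frac1{10}$ of $i+\frac12e_d$, and $y_j$ within $\frac1{10}$ of $j$. We can arrange that the numbers $\Phi(x_i-y_j)$ are linearly independent over $\mathbb Q$.

Indeed, suppose that a relation $\sum k_{ij}\Phi(x_i-y_j)=0$ holds on an open set of configurations. Applying $\nabla_{x_i}\nabla_{y_j}$ gives $k_{ij}\nabla^2\Phi(x_i-y_j)=0$, so every $k_{ij}$ vanishes. Baire's theorem now provides the configuration.

By Kronecker's theorem, along some sequence $t\to\infty$,
$$t^d\sum_{i,j}(K*\phi)(t(x_i-y_j))\longrightarrow\sum_{i,j}|\alpha(x_i-y_j)|\gtrsim N^d\log N.\tag{8.1}$$

Suppose that the $(1,1)$ sparse bound holds, and let $|z|\le t/10$. Let $f$ and $g$ be sums of narrow bumps of mass $1$, centred at the points $ty_j+z$ and $tx_i$ respectively. A cube meeting both supports has side $\gtrsim t$. Hence
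$$\sup_{Q\ni x}\langle f\rangle_{Q,1}\langle g\rangle_{Q,1}\lesssim t^{-2d}\big(1+|x|/(Nt)\big)^{-2d},$$
and so $\Lambda_{1,1}(f,g)\lesssim t^{-d}N^d$. Shrinking the bumps gives
$$\Big|t^d\sum_{i,j}K(t(x_i-y_j)-z)\Big|\lesssim N^d .$$
Integrate against $\phi(z)\,dz$. The region $|z|>t/10$ contributes $o(1)$ as $t\to\infty$. So the limit in (8.1) is $O(N^d)$, which is a contradiction for large $N$. ∎

*Proof of Theorem 4.* (a) Put $\lambda=\lambda(p)$. The condition $p>p(\sigma)$ is equivalent to $2p\lambda<n/\sigma$. Choose $\gamma$ with $2p\lambda<\gamma<n/\sigma$, and set
$$w(x)=\operatorname{dist}(x,\mathcal L)^{-\gamma},\qquad\mathcal L=\{te_d:t\ge0\}.$$

We check that $w^\sigma\in A_1$. Let $B$ be a ball of radius $R$. If $\operatorname{dist}(B,\mathcal L)\ge R$, then $w$ is comparable to a constant on $B$. Otherwise, since $w^\sigma\le|x'|^{-\gamma\sigma}$ and $\gamma\sigma<n$, the average of $w^\sigma$ over $B$ is $\lesssim R^{-\gamma\sigma}\lesssim\inf_Bw^\sigma$. The property $w^\sigma\in A_1$ is invariant under linear changes of variables, and it implies $w\in A_1\cap RH_\sigma$.

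The multiplier $m$ of $\mathcal R^\lambda$ satisfies $|m(\xi,\xi_d)|\lesssim|\xi_d|^\lambda$, by strict convexity. Moreover,
$$R^\lambda m(R^{-1/2}\xi,R^{-1}\xi_d)\longrightarrow c\,(\xi_d-|\xi|^2/2)_+^\lambda\qquad(R\to\infty),$$
with $c>0$. On $\{x_d>0\}$, the kernel of the limit is $c'x_d^{-1-\lambda-n/2}e^{-i|x'|^2/(2x_d)}$ with $c'\neq0$. So the limit operator maps a narrow bump $f$ at $-e_d$ to a continuous function that does not vanish at $e_d$.

Put $f_R(x)=f(R^{-1/2}x',R^{-1}x_d)$. By dominated convergence on the Fourier side, the functions $R^\lambda(\mathcal R^\lambda f_R)(R^{1/2}x',Rx_d)$ converge uniformly to that continuous function. Hence, for large $R$, we have $|\mathcal R^\lambda f_R|\gtrsim R^{-\lambda}$ on a set of measure $\approx R^{(d+1)/2}$ lying within distance $R^{1/2}$ of $\mathcal L$.

On that set $w\ge R^{-\gamma/2}$, whereas $w\approx R^{-\gamma}$ on $\operatorname{supp}f_R$. A weak type bound would give $R^{-\lambda p-\gamma/2}\lesssim R^{-\gamma}$. This forces $\gamma\le2p\lambda$, a contradiction.

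(b) Define $q$ by $q'=p\sigma'$. The condition $p\le p(\sigma)$ says exactly that $q'\le r(p)$. So $\mathcal R^{\lambda(p)}\in\mathrm{Sp}(p,q)$ by Theorem 1. By [FN, Theorem 1.4], as quoted in [BRS, §9], every operator in $\mathrm{Sp}(p,q)$ satisfies the stated inequality with $\sigma=(q'/p)'$. ∎
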